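\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Sharp Sobolev inequalities with pointwise curvature]{Sharp Sobolev inequalities with a pointwise curvature term \\ on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46E35. Secondary: 53C21, 58J50, 58J35.}
\keywords{Sobolev inequality; Poincar\'e inequality; Cartan-Hadamard manifolds; intermediate Ricci curvature; optimal constants; porous medium equation.}

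\begin{abstract}
We prove that on every Cartan-Hadamard manifold of dimension $N\ge3$ the Sobolev inequality holds with the optimal Euclidean constant even after the curvature has been subtracted, \emph{point by point}, from the Dirichlet energy. The relevant quantity is the $(N-2)$-th intermediate Ricci curvature. The inequality holds for all functions, involves no pole and requires no bound on the curvature other than its sign. Its two constants are optimal in dimensions $3$ and $4$. If the curvature is bounded above by a slowly varying negative function, for instance by a power of the distance with exponent in $(-2,0]$, we obtain asymptotically optimal constants in every dimension. We also treat upper bounds on the Ricci curvature and the logarithmic Sobolev inequality, and we discuss consequences for the spectral gap and the porous medium equation.
\end{abstract}

\maketitle

\section{Introduction}

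Let $M$ be a \emph{Cartan-Hadamard} manifold of dimension $N\ge3$, that is, a complete and simply connected Riemannian manifold of nonpositive sectional curvature. The recent solution of the Cartan-Hadamard conjecture \cite{OAI,ADNR} shows that $M$ supports the \emph{Sobolev inequality} with its optimal Euclidean constant:
\begin{equation}\label{sob}
\int_M|\nabla f|^2\,d\nu\ge S_N\|f\|_{2^*}^2\quad\forall f\in C^1_c(M)\,,\qquad 2^*:=\frac{2N}{N-2}\,,\quad S_N:=\frac{N(N-2)}{4}\,|\mathbb S^N|^{\frac2N}.
\end{equation}
Negative curvature gives more. If $\Sect\le-k<0$, then McKean's theorem \cite{McK} provides a \emph{spectral gap}. Moreover, by isoperimetric comparison with the hyperbolic space and symmetrization, one can add $c_N\,k\|f\|_2^2$ to the right-hand side of \eqref{sob}, where
\begin{equation}\label{cN}
c_3:=1\,,\qquad c_N:=\frac{N(N-2)}4\quad\text{for }N\ge4
\end{equation}
are the optimal constants of $\mathbb H^N$ (see \cite{BFL} for $N=3$ and \cite{Heb,MS} for $N\ge4$).

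Muratori and Roncoroni \cite{MR} asked which inequalities hold between these two situations, when the curvature is negative but not bounded away from zero. Under the bound $\Sect\le-C_0r^{-\beta}$, where $r$ is the distance from a pole, they determined the admissible inequalities $\|f\|_p\le C\|\nabla f\|_2$ for \emph{radial} functions. They also proved that for general functions all of them fail, except for $p=2^*$, once the curvature vanishes at infinity. Symmetrization is of no help here, since the isoperimetric profile of such a manifold is exactly the Euclidean one. An improvement of \eqref{sob} that is valid for all functions must therefore take into account \emph{where} the manifold is curved.

\vspace{0.1cm}
Our main result is an inequality of this kind. Let $-\RR(x)$ be the largest value of the $(N-2)$-th intermediate Ricci curvature at $x$. We prove in Theorem \ref{main} that, on \emph{every} Cartan-Hadamard manifold,
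\begin{equation}\label{intro-main}
\int_M|\nabla f|^2\,d\nu\ge S_N\|f\|_{2^*}^2+\int_M\RR\,f^2\,d\nu\qquad\forall f\in C^1_c(M)\,.
\end{equation}
The weight is the curvature itself, which may vanish on large sets, oscillate or be unbounded. It is at least $(N-2)\,\kappa(x)$, where $-\kappa(x)$ is the largest sectional curvature at $x$. It can also be uniformly positive when $\kappa\equiv0$: for example, $\RR\equiv1$ on $\mathbb H^3\times\mathbb H^3$. In dimensions $3$ and $4$, inequality \eqref{intro-main} contains the optimal hyperbolic inequalities recalled above. For $N=3$ it also contains McKean's theorem with its optimal constant.

In higher dimensions we recover the hyperbolic constant $c_N$, up to an explicit error, whenever the curvature bound varies slowly on its own length scale (Theorem \ref{slow}). This covers the whole sub-hyperbolic range $\beta\in(0,2)$ of \cite{MR}, in which we find the optimal weight and the optimal threshold for its coefficient (Theorem \ref{subhyp}). Theorem \ref{ricci} deals with bounds on the Ricci curvature alone, and Theorem \ref{lsi} with the logarithmic Sobolev inequality.

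\vspace{0.1cm}
The proof has two steps. The first one reduces the nonlinear inequality to a family of linear ones, indexed by a pole and a scale. It uses the second variation at a hypothetical minimizer and a conformal balancing argument. This step is not new: it is the method of \cite[Section 3]{OAI} and of Case and Mengesha \cite{CM}, with antecedents in \cite{Her,Dru,FL}. In \cite{OAI,CM} the linear inequalities come from \emph{radial} supersolutions, and the comparison is made with a space form. The second step contains the new idea. We prove the linear inequalities separately on each geodesic ray, which allows us to use supersolutions with an uncontrolled dependence on the direction. We build them from the principal curvatures of the geodesic spheres, \emph{omitting the largest one}. With this choice the quadratic terms of the Riccati equation are absorbed, and only the curvature at the point remains (Lemma \ref{key}).

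\vspace{0.1cm}
\emph{Sharp Sobolev inequalities on Cartan-Hadamard manifolds}. The isoperimetric inequality behind \eqref{sob} was long known only for $N\le4$ (see \cite[Section 8]{Heb}). It was proved for $N\le9$ in \cite{CGW} and in all dimensions in \cite{OAI}. The equality case for negative curvature bounds is treated in \cite{ADNR}. Sharp Sobolev and logarithmic Sobolev inequalities for submanifolds, with a \emph{constant} correction coming from the ambient curvature, are found in \cite{OAI,CM,ChM}. These are the results closest to ours.

\vspace{0.1cm}
\emph{Hardy and weighted Poincar\'e inequalities}. Completing a square with a radial vector field is a classical way to prove Hardy inequalities on manifolds. We refer to \cite{Car,BGG,Kri} and to the Riccati pairs of \cite{KKPZ}. The curvature-dependent weights in these papers are functions of the distance from a fixed pole, derived from a radial curvature bound. We have not found \eqref{intro-main} in the literature, even with its Sobolev term removed.

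\subsection{Plan of the paper}
Section \ref{s2} contains the statements and a discussion of their scope. Section \ref{s3} collects the preliminary tools. Theorems \ref{main}, \ref{slow} and \ref{ricci} are proved in Section \ref{s4}. Section \ref{s5} is concerned with optimality, and Section \ref{s6} with Sobolev-type inequalities, the spectral gap and the porous medium equation. The logarithmic inequality is proved in Appendix \ref{app}.

\section{Statements of the main results}\label{s2}

\subsection{Basic notations}
Throughout, $M$ is a Cartan-Hadamard manifold of dimension $N\ge3$, with distance $\operatorname{d}$ and volume measure $\nu$, and $\|\cdot\|_p$ is the norm of $L^p(M)$. We set
\begin{equation}\label{defR}
\RR(x):=\min\Big\{-\sum_{i=1}^{N-2}\Sect(v\wedge e_i):\ v,e_1,\dots,e_{N-2}\ \text{orthonormal in }T_xM\Big\}\,.
\end{equation}
This is a continuous nonnegative function, and $\RR\ge(N-2)\kappa$, with equality if $N=3$. The sum in \eqref{defR} is the Ricci curvature in the direction $v$ with one term left out.

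We call a continuous function $V$ an \emph{admissible potential} if
\begin{equation}\label{adm}
\int_M|\nabla f|^2\,d\nu\ge S_N\|f\|_{2^*}^2+\int_MVf^2\,d\nu\qquad\forall f\in C^1_c(M)\,.
\end{equation}
Given $L\ge0$, a function $w:M\to(0,\infty)$ is \emph{$L$-slowly varying} if $1/w$ is $L$-Lipschitz. When $w^2$ is a curvature, this notion is scale invariant. The case $L=0$ corresponds to constants.

\subsection{The results}
The first theorem requires no further assumption on $M$.

\begin{theorem}\label{main}
On every Cartan-Hadamard manifold of dimension $N\ge3$, the potential $\RR$ is admissible. In particular,
\[
\int_M|\nabla f|^2\,d\nu\ge S_N\|f\|_{2^*}^2+(N-2)\int_M\kappa\,f^2\,d\nu\qquad\forall f\in C^1_c(M)\,.
\]
The constant $S_N$ is optimal, and so is the coefficient of the curvature term for $N=3,4$.
\end{theorem}

In higher dimensions, a slowly varying curvature bound produces an additional term.

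\begin{theorem}\label{slow}
Let $N\ge4$ and let $\Sect(x)\le-w(x)^2$ on $M$, where $w$ is $L$-slowly varying. Then the potential
\[
V=\RR+\Big[\frac{(N-2)(N-4)}4-(N-2)^2\sqrt L\Big]w^2
\]
is admissible. In particular, $\big[c_N-(N-2)^2\sqrt L\,\big]w^2$ is admissible.
\end{theorem}

For slowly varying bounds, the Ricci curvature suffices.

\begin{theorem}\label{ricci}
Let $\Ric(x)\le-w(x)^2$ on $M$, where $w$ is $L$-slowly varying. Then the potential $\big(L+\sqrt{L^2+4}\,\big)^{-2}w^2$ is admissible.
\end{theorem}

For power-type bounds we determine the optimal constants in every dimension. Here $r:=\operatorname{d}(x,o)$ for a fixed $o\in M$.

\begin{theorem}\label{subhyp}
Let $\Sect(x)\le-C_0(1+r)^{-\beta}$ on $M$, with $C_0>0$ and $\beta\in[0,2)$. For every $c\in(0,c_N)$ there exists $R\ge1$, depending only on $N,c,C_0,\beta$, such that
\begin{equation}\label{power}
\int_M|\nabla f|^2\,d\nu\ge S_N\|f\|_{2^*}^2+c\,C_0\int_M\frac{f^2}{(R+r)^\beta}\,d\nu\qquad\forall f\in C^1_c(M)\,.
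\end{equation}
If in addition $r^\beta\,\Sect(x)\to-C_0$ uniformly as $r\to\infty$, then \eqref{power} fails for all $c>c_N$ and all $R\geq1$.
\end{theorem}

The last result is the logarithmic counterpart of Theorem \ref{main}.

\begin{theorem}\label{lsi}
For every $f\in C^1_c(M)$ with $\|f\|_2=1$,
\[
\int_Mf^2\log f^2\,d\nu\le\frac N2\log\Big[\frac{2}{\pi eN}\int_M\Big(|\nabla f|^2-\frac{N-1}{2(N-2)}\,\RR f^2\Big)d\nu\Big]\,,
\]
and the integral on the right-hand side is positive.
\end{theorem}

\subsection{Optimality and possible extensions}\label{ext}
The claims made below are justified in Section \ref{s5}.

\vspace{0.1cm}
\noindent\emph{The scalar curvature and the case $N=2$}. The weight $\RR$ cannot be replaced by any positive multiple of $|\Scal|$, even if the Sobolev term is dropped. For the same reason, there is no pointwise inequality on surfaces. We do not know whether $\RR$ can be replaced by a multiple of the least negative Ricci curvature without the regularity assumed in Theorem \ref{ricci}.

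\vspace{0.1cm}
\noindent\emph{The coefficient of $\RR$ for $N\ge5$}. The largest $c$ such that $c\,\RR$ is admissible on every $N$-dimensional Cartan-Hadamard manifold lies in $[1,N/4]$. We have not determined it for $N\ge5$. However, every $c>1$ fails, in each dimension, on some $\mathrm{CAT}(0)$ space that is smooth outside a single point.

\vspace{0.1cm}
\noindent\emph{Model manifolds}. Both hypotheses of Theorem \ref{subhyp} are satisfied by the metric $dr^2+\psi(r)^2g_{\mathbb S^{N-1}}$ with $\psi''=C_0(1+r^2)^{-\beta/2}\psi$, $\psi(0)=0$ and $\psi'(0)=1$.

\section{Geometric and functional preliminaries}\label{s3}

From now on we write
\[
a:=\frac{N-2}2\,,\qquad\text{so that}\qquad N-1=2a+1\,,\quad\frac{N(N-2)}4=a(a+1)\,.
\]

\subsection{Polar coordinates and comparison}\label{polar}
Fix $y\in M$. In Sections \ref{s3} and \ref{s4} and in the appendix we use the polar coordinates $r=\operatorname{d}(x,y)$ and $\xi=\exp_y^{-1}(x)/r$, so that $d\nu=A(r,\xi)\,dr\,d\xi$. Primes denote derivatives in $r$.

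Along a ray, and in a parallel frame of $\partial_r^\perp$, let $\mathcal S(r)$ be the shape operator of the geodesic spheres. Let $\mathcal K(r)$ be the symmetric operator such that $\langle\mathcal Ke,e\rangle=-\Sect(\partial_r\wedge e)$ for all unit $e\in\partial_r^\perp$. Then
\begin{equation}\label{ric}
\mathcal S'+\mathcal S^2=\mathcal K\,,\qquad\mathcal S=r^{-1}I+O(r)\ \text{ as }r\to0\,,\qquad\mathsf m:=\tr\mathcal S=A'/A\,.
\end{equation}
We need the Hessian and Rauch comparison theorems in the following form (see \cite{GW,EH}). Suppose that $\mathcal K\ge W^2I$ along a ray, with $W$ continuous, and let
\begin{equation}\label{jac}
j''=W^2j\,,\qquad j(0)=0\,,\quad j'(0)=1\,.
\end{equation}
Then $\mathcal S\ge(j'/j)\,I$ along the ray, and the differential of the map $x\mapsto\xi$ has operator norm at most $1/j$ there.

\subsection{One-dimensional inequalities along rays}
By a \emph{multiplier} we mean a continuous function $g:M\setminus\{y\}\to[0,\infty)$ which is bounded on bounded sets and locally Lipschitz along each ray. No angular regularity is required. We put
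\[
\HH[g]:=g'+\mathsf m\,g-g^2 .
\]

\begin{lemma}\label{square}
Let $g$ be a multiplier and $P\in C(M)$. Suppose that on every ray $\HH[g]\ge P$ for a.e.~$r>0$. Then, for every geodesic ball $B$ and every $f\in H^1_0(B)$,
\[
\int_M|\nabla f|^2\,d\nu\ge\int_MPf^2\,d\nu+\int_M(f'+gf)^2\,d\nu\,.
\]
\end{lemma}

\begin{proof}
By density we can take $f\in C^1_c(B)$. On each ray, an integration by parts gives
\[
\int_\varepsilon^\infty\big[(f')^2-(f'+gf)^2\big]A\,dr=(gf^2A)(\varepsilon)+\int_\varepsilon^\infty\HH[g]\,f^2A\,dr\ge\int_\varepsilon^\infty Pf^2A\,dr\,.
\]
Now let $\varepsilon\to0$, integrate in $\xi$ and use $|\nabla f|\ge|f'|$.
\end{proof}

\subsection{Comparison maps into the sphere}\label{maps}
We attach to every $y\in M$ a nonincreasing function $w_y:[0,\infty)\to[0,\infty)$, in one of two ways.
\begin{itemize}
\item[(a)] In the proofs of Theorems \ref{main} and \ref{ricci}, $w_y\equiv0$.
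\item[(b)] In the proof of Theorem \ref{slow}, $w_y(r):=w(y)/(1+Lw(y)r)$.
\end{itemize}
In case (b) we have $w_y(\operatorname{d}(x,y))\le w(x)$, because $1/w$ is $L$-Lipschitz. Hence in both cases $\mathcal K\ge w_y^2I$ along all rays from $y$. Let $\psi$ solve \eqref{jac} with $W=w_y$, so that $\psi\ge r$ and $\psi'\ge1$. For $\lambda>0$ define
\[
T(r):=r\exp\int_0^r\Big(\frac1{\psi(s)}-\frac1s\Big)ds\,,\qquad\theta:=2\arctan(\lambda T)\,,\qquad\Omega:=\theta'=\frac{\sin\theta}{\psi}\,,
\]
\[
\Phi_{y,\lambda}(x):=(\xi\sin\theta,\ \cos\theta)\in T_yM\oplus\mathbb R\,.
\]
The function $\Omega$ is positive and continuous on $[0,\infty)$. The map $\Phi_{y,\lambda}$ takes values in the unit sphere. By Rauch comparison it is locally Lipschitz, and its Hilbert-Schmidt norm satisfies
\begin{equation}\label{dPhi}
|d\Phi_{y,\lambda}|^2\le(\theta')^2+(N-1)\frac{\sin^2\theta}{\psi^2}=N\Omega^2 .
\end{equation}
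The next lemma is Hersch's balancing argument \cite{Her}. For constant $w_y$ it is \cite[Lemma 2.3]{OAI}.

\begin{lemma}\label{balance}
Let $\mathsf p$ be a compactly supported probability measure on $M$ without atoms. Then there exist $y\in M$ and $\lambda>0$ such that $\int_M\Phi_{y,\lambda}\,d\mathsf p=0$.
\end{lemma}

\begin{proof}
For fixed $y$, the integral $\int\cos\theta\,d\mathsf p$ decreases strictly from $1$ to $-1$ as $\lambda$ runs over $(0,\infty)$. It is jointly continuous in $(y,\lambda)$, so its unique zero $\lambda(y)$ depends continuously on $y$. With this value of $\lambda$, the formula $Z(y):=\int\xi\sin\theta\,d\mathsf p$ defines a continuous vector field. Take an open geodesic ball containing the support of $\mathsf p$. By convexity of the distance function, $Z$ points strictly inward along its boundary. Therefore $Z$ has a zero.
\end{proof}

We will also use the radial multiplier $b=-a\,\Omega'/\Omega$. Together with two auxiliary functions, it is given by
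\[
b=a\,\frac{\psi'-\cos\theta}{\psi}\,,\qquad\mu:=\frac{\psi'}\psi\,,\qquad\tau:=\mu^2-\frac1{\psi^2}\,.
\]

\begin{lemma}\label{bubble}
We have $b=O(r)$ as $r\to0$, and
\begin{gather}
0\le a\Big(\mu-\frac1\psi\Big)\le b\le2a\mu\,,\qquad\tau\ge w_y^2\,,\label{b1}\\
b'+(N-1)\mu b-b^2=a(a+1)\Omega^2+a\,w_y^2+a^2\tau\,.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Both $\psi'$ and $\cos\theta$ are $1+O(r^2)$ at the origin, and $\psi'\ge1\ge|\cos\theta|$. This gives the claims about the size of $b$. Since $w_y$ is nonincreasing, $(\psi')^2-1=\int_0^rw_y^2\,(\psi^2)'\,ds\ge w_y^2\psi^2$. Finally $b'=a\,w_y^2+a\,\Omega^2-\mu b$, and
\[
2a\mu b-b^2=a^2\,\frac{(\psi')^2-\cos^2\theta}{\psi^2}=a^2(\tau+\Omega^2)\,.
\]
Adding these two identities yields \eqref{b2}.
\end{proof}

\subsection{Minimizers below the Euclidean level}
The following fact is standard in the theory of the Yamabe problem \cite{Aub}.

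\begin{lemma}\label{exist}
Let $B$ be a geodesic ball, $V\in C(M)$ and $Q(f):=\int_M(|\nabla f|^2-Vf^2)\,d\nu$. If
\[
\Lambda:=\inf\{Q(f):f\in H^1_0(B),\ \|f\|_{2^*}=1\}
\]
satisfies $0\le\Lambda<S_N$, then the infimum is attained.
\end{lemma}

\begin{proof}
A minimizing sequence $f_n$ is bounded in $H^1_0(B)$. Along a subsequence it converges to some $f$ weakly, in $L^2$ and a.e., and $\|f_n-f\|_{2^*}^{2^*}\to t\in[0,1]$. By the Brezis-Lieb lemma, $\|f\|_{2^*}^{2^*}=1-t$. A partition of unity shows that, for every $\varepsilon>0$, one has $(S_N-\varepsilon)\|h\|_{2^*}^2\le\|\nabla h\|_2^2+C_\varepsilon\|h\|_2^2$ on $H^1_0(B)$. Since $Q(f_n)=Q(f)+\|\nabla(f_n-f)\|_2^2+o(1)$, we obtain
\[
\Lambda\ge Q(f)+S_Nt^{2/2^*}\ge\Lambda(1-t)^{2/2^*}+S_Nt^{2/2^*}\ge\Lambda(1-t)+S_Nt\,.
\]
Hence $t=0$ and $Q(f)=\Lambda$.
\end{proof}

\section{Proofs of the Sobolev inequalities}\label{s4}

\subsection{Reduction to a linear problem}
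The argument of this subsection follows \cite[Section 3]{OAI} and \cite{CM}.

\begin{proposition}\label{reduce}
Let $V\in C(M)$, and let $w_y$ be chosen as in {\rm(a)} or {\rm(b)}. Suppose that for all $y\in M$ and $\lambda>0$ there is a multiplier $g$ such that, a.e.~on every ray from $y$,
\begin{equation}\label{goal}
\HH[g]\ge a(a+1)\,\Omega^2+V\,.
\end{equation}
Then $V$ is admissible.
\end{proposition}

\begin{proof}
Put $q:=2^*$. Fix a ball $B$ and let $Q$ and $\Lambda$ be as in Lemma \ref{exist}. By Lemma \ref{square}, for all $y$ and $\lambda$,
\begin{equation}\label{hardy}
Q(f)\ge a(a+1)\int_M\Omega^2f^2\,d\nu+\int_M(f'+gf)^2\,d\nu\qquad\forall f\in H^1_0(B)\,.
\end{equation}
In particular $\Lambda\ge0$. Assume by contradiction that $\Lambda<S_N$, and let $f$ be a minimizer.

For a bounded Lipschitz function $\phi$, we test the Euler-Lagrange equation with $f\phi$ and with $f\phi^2$. Writing $Q$ also for the associated bilinear form, we find
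\[
Q(f,f\phi)=\Lambda\int|f|^q\phi\,d\nu\,,\qquad Q(f\phi)=\Lambda\int|f|^q\phi^2\,d\nu+\int f^2|\nabla\phi|^2\,d\nu\,.
\]
If $\int|f|^q\phi\,d\nu=0$, then $\|f(1+s\phi)\|_q^2=1+(q-1)s^2\int|f|^q\phi^2\,d\nu+O(s^3)$. The terms of order $s^2$ in the inequality $Q(f(1+s\phi))\ge\Lambda\|f(1+s\phi)\|_q^2$ thus give
\begin{equation}\label{stab}
\int f^2|\nabla\phi|^2\,d\nu\ge(q-2)\Lambda\int|f|^q\phi^2\,d\nu\,.
\end{equation}

Choose $y$ and $\lambda$ by Lemma \ref{balance}, with $\mathsf p=|f|^q\nu$. Apply \eqref{stab} to the $N+1$ coordinates of $\Phi_{y,\lambda}$ and add up. Since $|\Phi_{y,\lambda}|=1$, estimate \eqref{dPhi} implies
\[
Q(f)=\Lambda\le\frac N{q-2}\int\Omega^2f^2\,d\nu=a(a+1)\int\Omega^2f^2\,d\nu\,.
\]
Comparing with \eqref{hardy}, we deduce that $f'+gf=0$ a.e. On almost every ray, $f$ is therefore a locally absolutely continuous solution of a linear homogeneous ODE which vanishes for large $r$. Hence $f=0$, a contradiction. We conclude that $\Lambda\ge S_N$ for every ball $B$.
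\end{proof}

\subsection{The pointwise curvature term}
Let either $W\equiv0$, or $W=w$ with $w$ as in Theorem \ref{slow}. Along each ray from $y$, let $j$ solve \eqref{jac}, and set
\[
\sigma:=\frac{j'}{j}\,,\qquad E:=\mathcal S-\sigma I\,.
\]
By Subsection \ref{polar}, $E\ge0$ and $E=O(r)$. Let $0\le\epsilon_1\le\dots\le\epsilon_{N-1}$ be the eigenvalues of $E$. We define
\begin{equation}\label{eta}
\eta:=\epsilon_1+\dots+\epsilon_{N-2}=\min_\Pi\tr_\Pi E\,,
\end{equation}
where $\Pi$ runs over the $(N-2)$-dimensional subspaces of $\partial_r^\perp$ and $\tr_\Pi$ is the trace of the quadratic form restricted to $\Pi$. The function $\eta$ is a multiplier. We also write
\[
\HH_0[g]:=g'+(N-1)\,\sigma g-g^2 .
\]

\begin{lemma}\label{key}
Let $g_0$ be a multiplier and $\alpha\in[0,1]$. Then, a.e.~on every ray,
\begin{equation}\label{key1}
\HH[g_0+\alpha\eta]\ge\HH_0[g_0]+\alpha\big(\RR-(N-2)W^2\big)+\eta\Big[\alpha(N-3)\,\sigma+\Big(\frac{N-1}{N-2}-2\alpha\Big)g_0\Big]\,.
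\end{equation}
In particular, if $g_0\le(N-2)\,\sigma$, then
\begin{equation}\label{key2}
\HH[g_0+\eta]\ge\HH_0[g_0]+\RR-(N-2)W^2 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{ric} and $\sigma'+\sigma^2=W^2$ we get
\begin{equation}\label{E}
E'=\mathcal K-W^2I-E^2-2\sigma E\,.
\end{equation}
Let $r_0$ be a point where $\eta$ is differentiable. Let $\Pi$ be the parallel subspace spanned at $r_0$ by eigenvectors for $\epsilon_1,\dots,\epsilon_{N-2}$. Then $\eta\le\tr_\Pi E$, with equality at $r_0$, so that $\eta'=\tr_\Pi E'$ at $r_0$. At that point
\[
\tr_\Pi\mathcal K\ge\RR\,,\qquad\tr_\Pi E^2=\epsilon_1^2+\dots+\epsilon_{N-2}^2\le\epsilon_{N-1}\,\eta\,.
\]
Therefore
\begin{equation}\label{etaprime}
\eta'\ge\RR-(N-2)W^2-\epsilon_{N-1}\,\eta-2\sigma\eta\,.
\end{equation}

Put $D:=\tr E=\eta+\epsilon_{N-1}$, so that $\mathsf m=(N-1)\sigma+D$. Expanding, we have
\[
\HH[g_0+\alpha\eta]=\HH_0[g_0]+\alpha\eta'+\alpha(N-1)\sigma\eta+\alpha D\eta-\alpha^2\eta^2+(D-2\alpha\eta)\,g_0\,.
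\]
Because $D\eta=\eta^2+\epsilon_{N-1}\eta$, the term $-\epsilon_{N-1}\eta$ coming from \eqref{etaprime} cancels, and we are left with
\[
\HH[g_0+\alpha\eta]\ge\HH_0[g_0]+\alpha\big(\RR-(N-2)W^2\big)+\alpha(N-3)\sigma\eta+\alpha(1-\alpha)\eta^2+(D-2\alpha\eta)\,g_0\,.
\]
Since $\epsilon_{N-1}\ge\eta/(N-2)$, we have $D\ge\frac{N-1}{N-2}\,\eta$, and \eqref{key1} follows. For $\alpha=1$ the square bracket in \eqref{key1} equals $(N-3)\big(\sigma-\frac{g_0}{N-2}\big)$, which proves \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w_y\equiv0$ and $W\equiv0$. Then $\psi=j=r$, $\mu=\sigma=1/r$ and $\tau=0$. By Lemma \ref{bubble}, $0\le b\le(N-2)\sigma$ and $\HH_0[b]=a(a+1)\Omega^2$. Thanks to \eqref{key2}, the multiplier $g=b+\eta$ satisfies \eqref{goal} with $V=\RR$, and Proposition \ref{reduce} applies. The optimality statements are proved in Section \ref{s5}.
\end{proof}

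\subsection{Slowly varying sectional curvature bounds}
Here we insert an intermediate correction, which leads from the radial bound $w_y$ to the actual bound $w$. We will use that $|w'|\le Lw^2$ a.e.~along every ray.

\begin{proof}[Proof of Theorem \ref{slow}]
Take $w_y$ as in (b) and $W=w$. Since $w\ge w_y$, Sturm comparison shows that $\delta:=\sigma-\mu$ is nonnegative. Moreover $\delta=O(r)$ and
\[
\delta'=w^2-w_y^2-\delta^2-2\mu\delta\,.
\]
The multiplier $g_0:=b+a\delta$ satisfies $g_0\le2a\mu+a\delta\le(N-2)\sigma$, so \eqref{key2} applies to it. By \eqref{b2} and a direct computation,
\[
\HH_0[g_0]=a(a+1)\Omega^2+a\,w^2+a^2(\tau+\delta^2)+(2a^2-a)\mu\delta+b\,\delta\,.
\]
Now we use $b\ge a(\mu-1/\psi)$ and $a\ge1$, which holds because $N\ge4$. This gives
\begin{equation}\label{X}
\HH_0[g_0]\ge a(a+1)\Omega^2+a\,w^2+a^2X\,,\qquad X:=\tau+\delta^2+2\mu\delta-\frac\delta\psi=\sigma^2-\frac1{\psi^2}-\frac\delta\psi\,.
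\end{equation}
We claim that
\begin{equation}\label{claim}
X\ge(1-4\sqrt L\,)\,w^2 .
\end{equation}
As $\mu\ge1/\psi$, we always have $X\ge\tau\ge w_y^2$. This settles the cases $L=0$ and $L\ge1/16$. Let then $0<L<1/16$, and put $s:=Lw(y)r$.

If $s\le\sqrt L$, the Lipschitz bound gives $1/w\ge(1-s)/w(y)$. Hence $w_y/w\ge(1-s)/(1+s)\ge1-2s$, and $X\ge w_y^2\ge(1-4s)w^2$, which implies \eqref{claim}.

If $s>\sqrt L$, then
\[
\frac1\psi\le\frac1r=L\,\frac{1+s}s\,w_y\le(L+\sqrt L\,)\,w\le z\,w\,,\qquad z:=\tfrac54\sqrt L\,.
\]
Furthermore $\sigma\ge(1-L)w$ along the whole ray. Indeed, $h:=(1-L)w-\sigma$ is negative near $r=0$, and a.e.~on the set $\{h>0\}$
\[
h'\le\big[(1-L)L-1+(1-L)^2\big]w^2\le0\,.
\]
Since $\delta\le\sigma$ and $1-L-z>0$, we infer that
\[
X\ge\sigma\Big(\sigma-\frac1\psi\Big)-\frac1{\psi^2}\ge\big[(1-L)(1-L-z)-z^2\big]w^2\ge(1-2L-z-z^2)\,w^2 .
\]
The last factor in brackets is at least $1-4\sqrt L$, so \eqref{claim} is proved.

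Combining \eqref{key2}, \eqref{X} and \eqref{claim}, we obtain
\[
\HH[g_0+\eta]\ge a(a+1)\Omega^2+\RR+\big[a(a-1)-4a^2\sqrt L\,\big]w^2 .
\]
This is \eqref{goal} for the potential in the statement, so Proposition \ref{reduce} applies. The last assertion follows from $\RR\ge(N-2)w^2$.
\end{proof}

\subsection{Ricci curvature bounds}

\begin{proof}[Proof of Theorem \ref{ricci}]
Take $w_y\equiv0$, and let $E=\mathcal S-r^{-1}I\ge0$ and $D=\tr E$. We take the trace of \eqref{E} with $W\equiv0$ and use $\tr E^2\le D^2$, which gives
\[
D'\ge w^2-D^2-2D/r\,.
\]
On each ray let $j''=w^2j$, with $j(0)=0$ and $j'(0)=1$. The function $\delta:=j'/j-1/r$ is nonnegative, is $O(r)$, and solves
\[
\delta'=w^2-\delta^2-2\delta/r\,.
\]
Thus $r^2(D-\delta)\exp\int_0^r(D+\delta)\,ds$ is nondecreasing and vanishes at the origin. It follows that $D\ge\delta$.

Let $\vartheta:=(L+\sqrt{L^2+4}\,)/2$, so that $\vartheta\ge1$ and $\vartheta^2-L\vartheta=1$. The function $h:=\delta-\vartheta w$ is negative near $r=0$, and $h'\le(1-\vartheta^2+L\vartheta)w^2=0$ a.e.~on $\{h>0\}$. Hence $\delta\le\vartheta w$.

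We now choose $\alpha:=1/(2\vartheta^2)\le1/2$ and $g:=b+\alpha\delta$. Using $\mathsf m\ge(N-1)/r+\delta$ and \eqref{b2}, we find
\[
\HH[g]\ge a(a+1)\Omega^2+\alpha w^2-\alpha^2\delta^2+\alpha(N-3)\frac\delta r+(1-2\alpha)\,b\,\delta\ge a(a+1)\Omega^2+\frac{w^2}{4\vartheta^2}\,.
\]
The conclusion follows from Proposition \ref{reduce}.
\end{proof}

\section{Optimal constants and failure of stronger inequalities}\label{s5}

We recall two consequences of Aubin's concentrating test functions (see \cite{Aub,Heb}). On no manifold can $S_N$ be replaced in \eqref{adm} by a larger number. Moreover, if $N\ge4$, every admissible potential satisfies
\begin{equation}\label{nec}
V\le-\frac{N-2}{4(N-1)}\,\Scal\qquad\text{on }M\,.
\end{equation}
On $\mathbb H^N$ we have $\RR\equiv N-2$, and \eqref{nec} reads $V\le c_N$. Hence $c\,\RR$ can be admissible on $\mathbb H^N$ only if $c\le N/4$, which for $N=4$ means $c\le1$. On $\mathbb H^3$ we have $\RR\equiv1$, which is the bottom of the spectrum. This completes the proof of Theorem \ref{main}.

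\begin{proof}[Proof of Theorem \ref{subhyp}]
For $R\ge1$, the function $w:=\sqrt{C_0}\,(R+r)^{-\beta/2}$ satisfies $\Sect\le-w^2$. It is $L$-slowly varying with $L=\frac\beta2\,C_0^{-1/2}R^{\beta/2-1}$, and $L\to0$ as $R\to\infty$. So \eqref{power} follows from Theorem \ref{slow} if $N\ge4$, and from Theorem \ref{main} if $N=3$.

Assume now that $r^\beta\,\Sect\to-C_0$ and that \eqref{power} holds. If $N\ge4$, letting $r\to\infty$ in \eqref{nec} gives $c\le c_N$. If $N=3$, fix $\ell>0$ and consider balls $B_n$ of radius $\ell r_n^{\beta/2}=o(r_n)$, whose centers lie at distance $r_n\to\infty$ from $o$. Cheng's comparison theorem \cite{Che} states that a $3$-dimensional geodesic ball of radius $\varrho$ with $\Ric\ge-2k$ has first Dirichlet eigenvalue $\lambda_1\le k+\pi^2/\varrho^2$. Therefore
\[
\big(c\,C_0-o(1)\big)\,r_n^{-\beta}\le\lambda_1(B_n)\le\big(C_0+\pi^2\ell^{-2}+o(1)\big)\,r_n^{-\beta}.
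\]
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain $c\le1$.
\end{proof}

\noindent\emph{Failure for the scalar curvature}. Let $\Sigma$ be a Cartan-Hadamard surface whose Gauss curvature $K$ is compactly supported and not identically zero. It has quadratic area growth, so there exist $\varphi\in C_c^1(\Sigma)$, equal to $1$ on the support of $K$, with arbitrarily small Dirichlet energy. This already excludes a pointwise inequality for $N=2$. On $\Sigma\times\mathbb R^{N-2}$ take $f(x,z)=\varphi(x)\chi(z/\ell)$, with $\chi\in C^1_c(\mathbb R^{N-2})$ nonzero. As $\ell\to\infty$, the ratio $\int|\nabla f|^2\big/\int|\Scal|f^2$ tends to $\int_\Sigma|\nabla\varphi|^2\big/\big(2\int_\Sigma|K|\big)$, which is arbitrarily small.

\vspace{0.1cm}
\noindent\emph{A singular example}. Fix $\Gamma>1$ and $\varepsilon>0$. Let $j$ be smooth and convex, with $j(r)=r$ for $r\le1$ and $j'=\Gamma$ for $r\ge1+\varepsilon$. Let $Y$ be a closed $(N-1)$-dimensional manifold of constant curvature $-k$, where $k\ge\sup jj''$, whose injectivity radius is at least $\pi$. Such a manifold is obtained by rescaling a sufficiently deep finite cover of a closed hyperbolic manifold.

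Since $Y$ is $\mathrm{CAT}(1)$, the cone with metric $dr^2+j^2g_Y$ is a $\mathrm{CAT}(0)$ space \cite[Chapters II.3 and II.4]{BH}. It is smooth away from its vertex, and there $\kappa=j''/j$ and $\RR\ge(N-2)\kappa$. Put $j_1:=j(1+\varepsilon)\le1+\Gamma\varepsilon$. The function $f=\min\{1,(j_1/j)^{N-2}\}$ is a limit of compactly supported functions in the energy norm, and
\[
\int|\nabla f|^2\,d\nu=(N-2)\,\Gamma\,j_1^{N-2}\,|Y|\,,\qquad\int\RR f^2\,d\nu\ge(N-2)(\Gamma-1)\,|Y|\,.
\]
The ratio of the two right-hand sides tends to $1$ if we let first $\varepsilon\to0$ and then $\Gamma\to\infty$. So the coefficient of $\RR$ cannot be increased in this class of spaces.

\section{Sobolev-type inequalities and the porous medium equation}\label{s6}

In this section $V$ is any nonnegative admissible potential, for instance $V=\RR$. We first obtain, for all functions, the inequalities that lie between those of Poincar\'e and Sobolev.

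\begin{corollary}\label{between}
Let $p\in[2,2^*]$ and $\gamma:=N\big(\frac1p-\frac1{2^*}\big)\in[0,1]$. Then, with the convention $0^0=1$,
\[
\big\|V^{\gamma/2}f\big\|_p^2\le\gamma^\gamma\Big(\frac{1-\gamma}{S_N}\Big)^{1-\gamma}\|\nabla f\|_2^2\qquad\forall f\in C^1_c(M)\,.
\]
\end{corollary}

\begin{proof}
By H\"older's inequality, $\|V^{\gamma/2}f\|_p\le\|V^{1/2}f\|_2^\gamma\,\|f\|_{2^*}^{1-\gamma}$. Combine this with \eqref{adm} and the elementary bound $s^\gamma t^{1-\gamma}\le\gamma^\gamma(1-\gamma)^{1-\gamma}(s+t)$.
\end{proof}

Under the hypotheses of Theorem \ref{subhyp}, the resulting weight is comparable to $(1+r)^{-\beta\gamma/2}$. This exponent cannot be lowered if also $\Ric\ge-C(1+r)^{-\beta}$. To see this, use the test functions of \cite[Section 5]{MR}, namely $f=(1-\operatorname{d}(\cdot,x_0)/\varrho)_+$ with $\varrho=r(x_0)^{\beta/2}$ and $r(x_0)\to\infty$. Volume comparison gives $\|f\|_p\ge C^{-1}\varrho^{N/p}$ and $\|\nabla f\|_2\le C\varrho^{(N-2)/2}$, and the ratio of these powers is $\varrho^\gamma=r(x_0)^{\beta\gamma/2}$.

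Next, the bottom of the spectrum can be estimated through the distribution function of the curvature alone.

\begin{corollary}\label{gap}
Let $\mathcal O\subset M$ be open and $\lambda>0$. If $\int_{\mathcal O}(\lambda-V)_+^{N/2}\,d\nu\le S_N^{N/2}$, then the bottom of the Dirichlet spectrum of $\mathcal O$ satisfies $\lambda_1(\mathcal O)\ge\lambda$. In particular, for every $\varepsilon>0$,
\[
\lambda_1(M)\ge\min\big\{\varepsilon,\ S_N\,\nu(\{V<\varepsilon\})^{-2/N}\big\}\,.
\]
\end{corollary}

\begin{proof}
For $f\in C_c^1(\mathcal O)$, H\"older's inequality and \eqref{adm} give
\[
\lambda\|f\|_2^2\le\int Vf^2\,d\nu+\|(\lambda-V)_+\|_{L^{N/2}(\mathcal O)}\|f\|_{2^*}^2\le\|\nabla f\|_2^2\,.
\]
For the second claim, note that $(\lambda-V)_+\le\lambda\,\chi_{\{V<\varepsilon\}}$ whenever $\lambda\le\varepsilon$.
\end{proof}

Finally, consider the porous medium equation $u_t=\Delta(u^m)$, with $m>1$ and $0\le u_0\in L^1(M)$. By \cite[Theorem 2.1]{GM}, in the form used in \cite[Remark 6.2]{MR}, on a Cartan-Hadamard manifold with $\lambda_1(M)>0$ its solutions satisfy
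\begin{equation}\label{pme}
\|u(\cdot,t)\|_\infty\le C\,\Big[\frac{\log\big(e+t\,\|u_0\|_1^{m-1}\big)}{t}\Big]^{\frac1{m-1}}\qquad\forall t>0\,.
\end{equation}
Corollary \ref{gap} therefore has the following consequence. In \cite{MR} the same conclusion is reached when the radial sectional curvatures are uniformly negative outside a ball.

\begin{corollary}
If $\{\RR<\varepsilon\}$ has finite volume for some $\varepsilon>0$, then the smoothing estimate \eqref{pme} holds for all nonnegative $u_0\in L^1(M)$, with $C$ independent of $u_0$.
\end{corollary}

\appendix
\section{The logarithmic Sobolev inequality}\label{app}

The conformal balancing is now replaced by the choice of a barycenter, as in Chen and Ma \cite{ChM}. We also use their Proposition 3.2, applied to $M\times\{0\}\subset M\times\mathbb R$. It states that Theorem \ref{lsi} holds without the curvature term.

\begin{proof}[Proof of Theorem \ref{lsi}]
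Let $\alpha:=\frac{N-1}{2(N-2)}\le1$ and $Q(f):=\int(|\nabla f|^2-\alpha\RR f^2)\,d\nu$. Fix a geodesic ball $B$ and, for $t>0$, set
\[
F(t):=\inf\Big\{4t\,Q(f)-\int f^2\log f^2\,d\nu:\ f\in H^1_0(B),\ \|f\|_2=1\Big\}\,,
\]
\[
G(t):=F(t)-\frac N2\log(4\pi t)-N\,.
\]
It suffices to show that $G\ge0$. Indeed, letting $t\to\infty$ then shows that $Q(f)>0$, and the choice $t=N/(8Q(f))$ gives the claimed inequality. The inequality without curvature term yields $G(t)\ge-4t\sup_B\RR$. So we only need to prove that $G$ is nondecreasing.

Fix $t$. By Rellich's theorem, $F(t)$ is attained at some $f$. The homogeneous functional
\[
h\mapsto4t\,Q(h)-\int h^2\log\big(h^2/\|h\|_2^2\big)\,d\nu-F(t)\|h\|_2^2
\]
is nonnegative on $H^1_0(B)$ and vanishes at $f$. Let $\phi$ be bounded and Lipschitz, with $\int f^2\phi\,d\nu=0$. The first variation in the direction $f\phi^2$ and the second variation in the direction $f\phi$ give, respectively,
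\[
4t\,Q(f,f\phi^2)=\int f^2\phi^2\big(\log f^2+F(t)\big)d\nu\,,\qquad4t\,Q(f\phi)\ge\int f^2\phi^2\big(\log f^2+2+F(t)\big)d\nu\,.
\]
Subtracting, we get $\int f^2\phi^2\,d\nu\le2t\int f^2|\nabla\phi|^2\,d\nu$.

Let $y$ be the barycenter of $f^2\nu$. The coordinates of the $1$-Lipschitz map $\exp_y^{-1}$ have zero mean with respect to $f^2\nu$. Applying the last inequality to them, we obtain $\int r^2f^2\,d\nu\le2Nt$. Now use \eqref{key1} with $W\equiv0$ and $g_0=r/(4t)$. For our value of $\alpha$ the square bracket is nonnegative, whence
\[
\HH[g_0+\alpha\eta]\ge\frac N{4t}-\frac{r^2}{16t^2}+\alpha\RR\,.
\]
Lemma \ref{square} then gives
\[
Q(f)\ge\frac N{4t}-\frac{2Nt}{16t^2}=\frac N{8t}\,.
\]
Using $f$ as a competitor at $s<t$, we find $F(s)\le F(t)-(t-s)\frac N{2t}$. The function $F$ is concave, hence locally Lipschitz, and we have shown that its left derivative is at least $N/(2t)$. Thus $G$ is nondecreasing.
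\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR} M. Agnoletto, M.F. Da Silva, S. Nardulli and R. Resende, \emph{The generalized Cartan-Hadamard conjecture}, preprint arXiv:2610.37817.

\bibitem{Aub} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem{BFL} R.D. Benguria, R.L. Frank and M. Loss, \emph{The sharp constant in the Hardy-Sobolev-Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. \textbf{15} (2008), 613--622.

\bibitem{BGG} E. Berchio, D. Ganguly and G. Grillo, \emph{Sharp Poincar\'e-Hardy and Poincar\'e-Rellich inequalities on the hyperbolic space}, J. Funct. Anal. \textbf{272} (2017), 1661--1703.

\bibitem{BH} M.R. Bridson and A. Haefliger, ``Metric Spaces of Non-Positive Curvature'', Springer, Berlin, 1999.

\bibitem{Car} G. Carron, \emph{In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes}, J. Math. Pures Appl. \textbf{76} (1997), 883--891.

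\bibitem{CM} J.S. Case and D. Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, preprint arXiv:2610.12309.

\bibitem{ChM} H. Chen and L. Ma, \emph{Logarithmic Sobolev and exponential inequalities for submanifolds in Cartan--Hadamard manifolds}, preprint arXiv:2611.01610.

\bibitem{CGW} S. Chen, M. Ghomi and P. Wang, \emph{The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds}, preprint arXiv:2609.20517.

\bibitem{Che} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem{Dru} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{19} (2002), 125--142.

\bibitem{EH} J.-H. Eschenburg and E. Heintze, \emph{Comparison theory for Riccati equations}, Manuscripta Math. \textbf{68} (1990), 209--214.

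\bibitem{FL} R.L. Frank and E.H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. \textbf{176} (2012), 349--381.

\bibitem{GW} R.E. Greene and H. Wu, ``Function Theory on Manifolds which Possess a Pole'', Lecture Notes in Mathematics, 699, Springer, Berlin, 1979.

\bibitem{GM} G. Grillo and M. Muratori, \emph{Smoothing effects for the porous medium equation on Cartan-Hadamard manifolds}, Nonlinear Anal. \textbf{131} (2016), 346--362.

\bibitem{Heb} E. Hebey, ``Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities'', Courant Lecture Notes in Mathematics, 5, American Mathematical Society, Providence, RI, 1999.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{KKPZ} S. Kaj\'ant\'o, A. Krist\'aly, I.R. Peter and W. Zhao, \emph{A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities}, arXiv:2303.09965.

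\bibitem{Kri} A. Krist\'aly, \emph{Sharp uncertainty principles on Riemannian manifolds: the influence of curvature}, arXiv:1311.6418.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{7} (2008), 635--671.

\bibitem{McK} H.P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geometry \textbf{4} (1970), 359--366.

\bibitem{MR} M. Muratori and A. Roncoroni, \emph{Sobolev-type inequalities on Cartan-Hadamard manifolds and applications to some nonlinear diffusion equations}, arXiv:1805.02726.

\bibitem{OAI} OpenAI, \emph{Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity}, preprint (2026), \url{github.com/openai/math}.

\end{thebibliography}
\end{document}
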